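\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\FI}{I_F(X\to Y)}
\newcommand{\Rate}{R^*(X\to Y)}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\XSpace}{\mathcal{X}}
\newcommand{\YSpace}{\mathcal{Y}}
\newcommand{\enc}{\mathrm{enc}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\Ind}[1]{\mathbf{1}\!\left[#1\right]}
\newcommand{\defeq}{\triangleq}

\begin{document}

\title{A Short Proof of the Functional Information Bounds\\
for One-Shot Channel Simulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Flamich, Hill,
Alajaji and Linder that the minimum one-shot rate of channel simulation
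satisfies $\FI\le\Rate\le\FI+\log e$, where $\FI$ is the functional
information. The alphabets are arbitrary Polish spaces, and the density
ratio need not be bounded.

For the lower bound, we run a code on $n$ independent inputs and count its
distinct outputs. One power series turns an elementary estimate of this
count into the required inequality. For the upper bound, we use rejection
sampling in continuous time. The density of the accepted point then
factorizes, and its entropy is exactly $\FI+\log e$.
\end{abstract}

\section{Introduction}\label{sec:intro}

\IEEEPARstart{F}{ew} one-shot coding problems have an optimal rate that is
known to within an absolute constant. Channel simulation has recently
become one of them. The purpose of this paper is to show that both halves
of that result have very short proofs.

Let $X$ and $Y$ take values in Polish spaces $\XSpace$ and $\YSpace$. A
\emph{stochastic code} for the channel $P_{Y\mid X}$ has three parts:
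\begin{itemize}
\item common randomness $Z$, independent of $X$ and known to both parties;
\item an encoder $\enc(x,z)\in\{0,1\}^*$, whose codewords form a uniquely
decodable set for each $z$;
\item a decoder $\dec(s,z)\in\YSpace$.
\end{itemize}
Writing $f(x,z)\defeq\dec(\enc(x,z),z)$, we require that
\begin{equation}\label{eq:code}
f(x,Z)\sim P_{Y\mid X=x}\qquad\text{for $P_X$-a.e.\ }x,
\end{equation}
and we identify $Y$ with $f(X,Z)$. The minimum one-shot rate is
\[
\Rate\defeq\inf_{(Z,\enc,\dec)}H(Y\mid Z),
\]
which is within one bit of the minimum expected message length.

Harsha et al.~\cite{harsha} and Li and El Gamal~\cite{sfrl} showed that
$\Rate$ exceeds the mutual information $I(X;Y)$ by at most a logarithmic
term, and such a term is sometimes needed~\cite{braverman,sfrl}. Flamich,
Hill, Alajaji and Linder~\cite[Thm.~1]{fhal} proved that the gap becomes a
constant when $I(X;Y)$ is replaced by the \emph{functional information}
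$\FI$ (Definition~\ref{def:fi}).

\begin{theorem}\label{thm:main}
For any pair of random variables $X,Y$ with values in Polish spaces,
\[
\FI\le\Rate\le\FI+\log e.
\]
\end{theorem}

The lower bound is due to Li and El Gamal~\cite[Prop.~1]{sfrl} for discrete
$Y$. Flamich, Sriramu and Wagner~\cite{fsw} proved it in general, using
Palm distributions and second-order stochastic dominance. The simplified
proof in~\cite[Sec.~III]{fhal} conditions $Z$ on $Y$, applies the bathtub
principle, and invokes an integral representation of $\FI$ through an
inverse width function. Our proof uses none of these tools. We observe that
$H(Y\mid Z)+\log e$ is a weighted sum, over $n$, of the expected number of
distinct outputs of the code on $n$ independent inputs. The quantity
$\FI+\log e$ is the same weighted sum of the expected integral of the
largest of $n$ likelihoods. We then compare the two sums term by term.

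Each ingredient of this argument has appeared separately. Entropy is
expressed through counts of distinct values by Chao, Wang and
Jost~\cite{chao}. The cumulative residual entropy~\cite{rao}, of which
$\FI$ is an average, is expanded in expected maxima by Balakrishnan, Buono
and Longobardi~\cite{bbl}. The termwise inequality is a known bound on
couplings; see Makur and Singh~\cite{makur} for finite alphabets. To our
knowledge, they have not been combined before.

The upper bound was obtained for bounded density ratios by Hill et
al.~\cite{ringtoss}, who used rejection sampling with their \emph{ring toss
code}. The general case was proved independently in~\cite[Sec.~IV]{fhal}
and by Li~\cite{li}. Both papers use the Poisson functional
representation~\cite{sfrl}, and both proceed in two stages. They first
bound $H(Y\mid Z)$ by the differential entropy of an exponential mixture.
They then compare that entropy with $\FI$, by factoring an exponential
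variable into a uniform and a gamma variable and applying the data
processing inequality.

We remove the second stage by changing the sampler. With rejection sampling
in continuous time, the first stage already gives $\FI+\log e$. This sampler
is a known coupling, used by Ceillier and Leuridan~\cite{ceillier} and by
Angel and Spinka~\cite{angel}. The idea of the first stage, which is to
weight each Poisson point by the density of the selected point and control
the total weight by Campbell's formula, is taken from~\cite{fhal}. Our
contribution is to notice that for this sampler the density is a product.
According to~\cite[Sec.~VI]{fhal}, Fan and Wagner use a layered Poisson
sampler for the related problem of sampling from one fixed target.

\subsection{Organization}
Section~\ref{sec:prelim} gives the definitions and the two standard facts
about Poisson processes that we need. Section~\ref{sec:lower} proves the
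lower bound and, as a by-product, identifies its case of equality.
Section~\ref{sec:upper} proves the upper bound.

\subsection{Notation}
Theorem~\ref{thm:main} does not depend on the base of the logarithm, so from
now on \emph{we work in nats}, and $\log e$ becomes $1$. We write
$\eta(s)\defeq-s\ln s$ for $s\in[0,1]$, with $0\cdot\infty=0$. Lebesgue
measure on $(0,\infty)$ is $\lambda$, and $\Ind{\cdot}$ is an indicator.
All sets and maps are measurable. Every sum and integral below has
nonnegative terms and may equal $+\infty$, so Tonelli's theorem justifies
each interchange.

\section{Preliminaries}\label{sec:prelim}

\subsection{Functional Information}
The definition of $\FI$ requires $P_{X,Y}\ll P_X\otimes P_Y$, which we
assume throughout.\footnote{This is weaker than the standing assumption
$I(X;Y)<\infty$ of~\cite{fhal}. If it fails, set $\FI=\infty$.
Theorem~\ref{thm:main} is then immediate, since every code has
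$H(Y\mid Z)\ge I(X;Y\mid Z)=I(X;Y,Z)\ge I(X;Y)=\infty$.}
Let $r(y\mid x)$ be the density of $P_{X,Y}$ with respect to
$P_X\otimes P_Y$. For $P_X$-a.e.\ $x$, the function $r(\,\cdot\mid x)$ is
the density of $P_{Y\mid X=x}$ with respect to $P_Y$.

\begin{definition}[Width function, functional information~\cite{fhal}]
\label{def:fi}
For $y\in\YSpace$ and $\ell>0$, let
$w_y(\ell)\defeq P_X\big(\{x: r(y\mid x)\ge\ell\}\big)$. The functional
information is
\[
\FI\defeq\int_{\YSpace}\int_0^\infty\eta\big(w_y(\ell)\big)\,d\ell\,dP_Y(y).
\]
\end{definition}

Since $\int_0^\infty w_y(\ell)\,d\ell=\Exp[r(y\mid X)]$, we have
\begin{equation}\label{eq:mass}
\int_{\YSpace}\int_0^\infty w_y(\ell)\,d\ell\,dP_Y(y)=1.
\end{equation}

\subsection{Poisson Processes}\label{sec:poisson}
Let $\nu\defeq P_Y\otimes\lambda\otimes\lambda$, and let
$Z_k=(Y_k,L_k,T_k)$, $k\ge1$, be the points of a Poisson process on
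$\YSpace\times(0,\infty)^2$ with intensity $\nu$. To construct them, tile
the $(\ell,t)$-quadrant with unit squares, place a Poisson$(1)$ number of
uniform points in each square, give each point a label drawn from $P_Y$,
all independently, and list the points square by square. We call $T_k$ the
arrival time of $Z_k$. We use two textbook facts~\cite{last}.
\begin{itemize}
\item[(P1)] \emph{Campbell's formula.} For every $g\ge0$, we have
$\Exp\big[\sum_k g(Z_k)\big]=\int g\,d\nu$.
\item[(P2)] \emph{First arrival.} Let $A\subseteq\YSpace\times(0,\infty)$
have $(P_Y\otimes\lambda)(A)=1$. Among the points with $(Y_k,L_k)\in A$
there is almost surely a unique earliest one, and its density with respect
to $\nu$ is $\Ind{(y,\ell)\in A}e^{-t}$.
\end{itemize}
Fact (P2) follows from the restriction and marking theorems: the points in
question arrive as a rate-one Poisson process, and carry independent marks
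$(y,\ell)$ with law $(P_Y\otimes\lambda)|_A$.

\section{One-Shot Rate Lower Bound via Counting Distinct Outputs}
\label{sec:lower}

Let $\phi_n(s)\defeq1-(1-s)^n$ be the chance that an event of probability
$s$ occurs at least once in $n$ independent trials.

\begin{lemma}\label{lem:series}
For $0\le s\le1$,
\[
\eta(s)+s=\sum_{n\ge2}\frac{\phi_n(s)}{n(n-1)}.
\]
\end{lemma}
\begin{proof}
Integrate $-\ln u=\sum_{n\ge2}(1-u)^{n-1}/(n-1)$ over $0<u<s$.
\end{proof}

\begin{theorem}[Lower bound]\label{thm:lower}
Every stochastic code satisfies $\FI\le H(Y\mid Z)$.
\end{theorem}
\begin{proof}
Let $p_z(y)\defeq P_X(\{x:f(x,z)=y\})$. There are only countably many
binary strings, so $p_z$ is a probability mass function, and
$H(Y\mid Z)=\Exp\big[\sum_y\eta(p_Z(y))\big]$. Draw $X_1,X_2,\dots$ from
$P_X$, independently of each other and of $Z$, and put
\[
D_n\defeq\big|\{f(X_1,Z),\dots,f(X_n,Z)\}\big|,\qquad
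M_n\defeq\int_{\YSpace}\max_{i\le n}r(y\mid X_i)\,dP_Y(y).
\]
Given $Z$, a value $y$ occurs among the $n$ outputs with probability
$\phi_n(p_Z(y))$. Likewise, $\max_{i\le n}r(y\mid X_i)\ge\ell$ with
probability $\phi_n(w_y(\ell))$. Hence
\[
\Exp[D_n]=\Exp\Big[\sum_y\phi_n\big(p_Z(y)\big)\Big],\qquad
\Exp[M_n]=\int_{\YSpace}\int_0^\infty\phi_n\big(w_y(\ell)\big)\,d\ell\,dP_Y(y).
\]
By Lemma~\ref{lem:series}, together with $\sum_yp_Z(y)=1$
and~\eqref{eq:mass},
\begin{equation}\label{eq:series}
H(Y\mid Z)+1=\sum_{n\ge2}\frac{\Exp[D_n]}{n(n-1)},\qquad
\FI+1=\sum_{n\ge2}\frac{\Exp[M_n]}{n(n-1)}.
\end{equation}

It remains to show that $\Exp[D_n]\ge\Exp[M_n]$. Partition $\YSpace$ into
sets $B_1,\dots,B_n$ by putting $y$ in $B_i$ when $i$ is the least index
maximizing $r(y\mid X_i)$. Outputs that lie in different parts are
distinct, so
\begin{equation}\label{eq:count}
D_n\ge\sum_{i=1}^n\Ind{f(X_i,Z)\in B_i}.
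\end{equation}
The partition depends only on $X_1,\dots,X_n$, which are independent of
$Z$. Therefore~\eqref{eq:code} gives, almost surely,
\[
\Exp[D_n\mid X_1,\dots,X_n]\ge\sum_{i=1}^n\int_{B_i}r(y\mid X_i)\,dP_Y(y)=M_n.
\qedhere
\]
\end{proof}

The proof also settles the case of equality, which is characterized for
finite alphabets in~\cite[Sec.~III]{fhal}; see~\cite{coban} for related
work. The following corollary is not needed for Theorem~\ref{thm:main}.

\begin{corollary}[Perfect representations]\label{cor:perfect}
Suppose that $\FI<\infty$. A stochastic code has $H(Y\mid Z)=\FI$ if and
only if, for $P_X\otimes P_X$-a.e.\ $(x,x')$, the probability
$\Prob(f(x,Z)\ne f(x',Z))$ equals the total variation distance between
$P_{Y\mid X=x}$ and $P_{Y\mid X=x'}$.
\end{corollary}
\begin{proof}
Write $V_i\defeq f(X_i,Z)$. By~\eqref{eq:series}, $H(Y\mid Z)=\FI$ exactly
when~\eqref{eq:count} is almost surely an equality for every $n\ge2$. Now
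$D_2-1=\Ind{V_1\ne V_2}$, and $M_2-1$ is the total variation distance
between the output laws at $X_1$ and $X_2$. So the stated condition is
equivalent to almost sure equality in~\eqref{eq:count} for $n=2$.

Assume this equality. Then $V_1\ne V_2$ implies $V_2\in B_2$, that is,
$r(V_2\mid X_2)>r(V_2\mid X_1)$. By exchangeability, almost surely,
$V_i\ne V_j$ implies $r(V_j\mid X_j)>r(V_j\mid X_i)$ for all $i,j$. Hence,
for any $n$ and $i,j\le n$, if $V_j\in B_i$ then $V_i=V_j$. Every distinct
output is thus counted on the right of~\eqref{eq:count}, and equality holds
for every $n$.
\end{proof}

\section{One-Shot Rate Upper Bound via Continuous-Time Rejection Sampling}
\label{sec:upper}

Rejection sampling accepts the first proposal that falls under the graph of
$r(\,\cdot\mid x)$. Its usual form needs a bound on $r$, because the height
of each proposal is drawn uniformly from an interval. No bound is needed if
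the proposals arrive as the Poisson process of Section~\ref{sec:poisson}.

\begin{theorem}[Upper bound]\label{thm:upper}
Let $Z=(Z_k)_{k\ge1}$ be that process, independent of $X$, and let $K$ be
the index of its earliest point with $L_k\le r(Y_k\mid X)$. Sending $K$ in
unary and decoding it as $Y_K$ is a stochastic code, and
\[
H(Y_K\mid Z)\le H(K\mid Z)\le\FI+1.
\]
\end{theorem}
\begin{proof}
For $P_X$-a.e.\ $x$, the set $\{(y,\ell):\ell\le r(y\mid x)\}$ has
$P_Y\otimes\lambda$-measure one. By (P2), $K$ is almost surely well defined
(set $K=1$ otherwise), and given $X=x$ the point $Z_K$ has $\nu$-density
\[
\Ind{\ell\le r(y\mid x)}\,e^{-t}.
\]
Integrating out $\ell$ and $t$ shows that $Y_K$ has conditional density
$r(y\mid x)$, which is~\eqref{eq:code}. Averaging over $x$ instead shows
that $Z_K$ has unconditional $\nu$-density
\[
q(y,\ell,t)\defeq w_y(\ell)\,e^{-t}.
\]

For $a,b\in[0,1]$, the inequality $\ln u\le u-1$ at $u=b/a$ gives
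$\eta(a)+a\le a\ln(1/b)+b$; the cases $a=0$ and $b=0$ are trivial. Take
$a=\Prob(K=k\mid Z)$ and $b=q(Z_k)$, sum over $k$, and take expectations:
\[
H(K\mid Z)+1\le\Exp\Big[\ln\frac1{q(Z_K)}\Big]+\Exp\Big[\sum_kq(Z_k)\Big].
\]
The last term is $\int q\,d\nu=1$ by (P1). Since $Z_K$ has density $q$, it
follows that
\[
H(K\mid Z)\le\int\eta(q)\,d\nu
=\int_{\YSpace}\int_0^\infty\!\!\int_0^\infty
\Big(e^{-t}\,\eta\big(w_y(\ell)\big)+te^{-t}\,w_y(\ell)\Big)
\,dt\,d\ell\,dP_Y(y)=\FI+1,
\]
where the last step uses~\eqref{eq:mass}. Finally,
$H(Y_K\mid Z)\le H(K\mid Z)$ because $Y_K$ is a function of $(K,Z)$.
\end{proof}

Theorems~\ref{thm:lower} and~\ref{thm:upper} together prove
Theorem~\ref{thm:main}.

\begin{remark}
The two terms of the upper bound are the entropies of the two independent
parts of the accepted point. The pair $(Y_K,L_K)$ contributes $\FI$, and
the exponential arrival time $T_K$ contributes one nat, or $\log e$ bits.
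\end{remark}

\begin{remark}
The longer arguments of~\cite{fhal,li} also show that the Poisson
functional representation itself meets the upper bound, and~\cite{li}
obtains a sharper bound in terms of the exponential functional information.
These statements go beyond Theorem~\ref{thm:main}, and we do not reprove
them.
\end{remark}

\section{Conclusion and Open Questions}
We have reduced the lower bound of Theorem~\ref{thm:main} to a count of
distinct outputs, and the upper bound to the entropy of a product density.

The counting argument applies with $\eta(s)+s$ replaced by any nonnegative
combination of the functions $\phi_n(s)$, $n\ge1$. By the binomial series,
this includes $s^\alpha$ for $0<\alpha<1$, the function behind the R\'enyi
functional information of~\cite{fhal}. We leave open whether
continuous-time rejection sampling gives an equally short proof of the
R\'enyi upper bound in that paper.

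\section{AI Use Statement}
The proofs and the text of this paper were produced by an AI model
(Claude). They have not been checked by a human reader or a proof
assistant.

\end{document}
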